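\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Sp{{\rm Sp}}
\def\rO{{\rm O}}
\def\rU{{\rm U}}
\def\SU{{\rm SU}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\p{{\mathfrak p}}
\def\db{{\bar\partial}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
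\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\title{\bf The homotopy type of the space of positive loops in $\Sp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the space of positive loops of degree $k$ in $\Sp(2n)$ has the weak homotopy type of the space of framed ample quadric bundles of rank $n$ and degree $k$ on the Riemann sphere. This is the genus zero case of a correspondence, valid on every closed Riemann surface, between symplectic connections of positive curvature and holomorphic data. For $n\ge2$ we deduce that positive loops satisfy the $h$-principle exactly up to dimension $2(k-n)$. Up to dimension $2k-4$, which is again optimal, the only obstruction is the index bundle of a real Cauchy--Riemann operator.
\end{abstract}

\section{Introduction}

\subsection{The main results}

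Let $J$ be the complex structure of $\R^{2n}=\C^n$. A path $\gamma$ in the real symplectic group $\Sp(2n)$ is called {\it positive} if it solves
$$\gamma'(t)=JP(t)\gamma(t)$$
with $P(t)$ symmetric and positive definite. Let $\Omega_k$ be the space of smooth loops $\R/\Z\to\Sp(2n)$ based at $I$ and of degree $k$, where one positive turn of a coordinate plane has degree $1$. Let $\Omega_k^+\subset\Omega_k$ be the open set of positive loops. It is nonempty exactly when $k\ge n$. Allowing $C^1$ loops with a corner at the base point changes nothing below (Remark \ref{rk:corner}).

In 1997, Lalonde and McDuff \cite{LaM} proposed to study the topology of $\Sp(2n)$ as seen by positive paths. They asked whether the positive fundamental group injects into $\pi_1(\Sp(2n))$, that is, whether $\Omega_k^+$ is connected, and observed that it is for $n=1$. An affirmative answer was stated by Slimowitz \cite{Sli} for $n=2$, expected by McDuff \cite{McD} for all $n$, and stated by Wang and Zhou \cite{WZ} for all $n$. This question is the first case of the problem of the $h$-principle:
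\begin{center}
How far is $\Omega_k^+\to\Omega_k\simeq\Omega\SU(n)$ from a homotopy equivalence?
\end{center}
Any compact family of loops becomes positive after multiplication by a fast rotation, but this raises the degree by an uncontrolled amount. We know of no earlier computation of higher homotopy groups of $\Omega_k^+$ for $n\ge2$.

Throughout the paper we put
$$d=k-n.$$
A map is {\it $m$-connected} if it is bijective on $\pi_j$ for $j<m$ and surjective for $j=m$, for all base points. The Bott map $\Omega_k\to B\rU$, followed by $B\rU\to B\rO$, defines a virtual real vector bundle of rank $2d$ over $\Omega_k$. We will see that over $\Omega_k^+$ it is represented by an actual bundle of rank $2d$. Our main theorem says that, in an exactly determined range, this is the only constraint imposed by positivity.

\begin{thmA}[Main result]
Let $k\ge n\ge2$. There is a homotopy commutative square
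$$\begin{CD}
\Omega_k^+ @>>> B\rO(2d)\\
@VVV @VVV\\
\Omega_k @>{\rm Bott}>> B\rO
\end{CD}$$
for which the map from $\Omega_k^+$ to the homotopy fibre product is $(2k-4)$-connected and is not $(2k-3)$-connected. In particular,
$$\pi_{j+1}(\Omega_k,\Omega_k^+)\cong\pi_j(\rO/\rO(2d))\qquad\text{for }0\le j\le2k-5.$$
\end{thmA}

Here $\rO$ and $\rU$ are the stable orthogonal and unitary groups. Theorem A and its proof give the exact range of the $h$-principle, and its first failure.

\begin{thmB}
Let $k\ge n\ge2$.
\begin{enumerate}
\item[(i)] The inclusion $\Omega_k^+\to\Omega_k$ is $2d$-connected. Thus $\pi_j(\Omega_k^+)\cong\pi_{j+1}(\SU(n))$ for $j<2d$.
\item[(ii)] If $k>n$, the kernel of $\pi_{2d}(\Omega_k^+)\to\pi_{2d}(\Omega_k)$ is infinite cyclic for $n\ge3$ and has infinite rank for $n=2$.
\item[(iii)] If $k=n$, there is a $(2n-4)$-connected map $\Omega_n^+\to\rO/\rU$. Thus for $0\le j\le2n-5$ the $\pi_j(\Omega_n^+)$ follow the $8$-periodic sequence
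$$\Z/2,\ 0,\ \Z,\ 0,\ 0,\ 0,\ \Z,\ \Z/2,\ \dots$$
For $k=n=2$ there are infinitely many components.
\end{enumerate}
\end{thmB}

On the level of $\pi_0$, this agrees with the statements of \cite{Sli,WZ} for $k>n$ and contradicts them for $k=n\ge2$. We use nothing from those papers. Because of the conflict, Section \ref{sec:check} checks by hand that $\Omega_2^+$ is disconnected for $\Sp(4)$.

\medskip

Both theorems rest on a description of the entire homotopy type, which holds in every genus. Let $E$ be a smooth Hermitian bundle of rank $n$ and degree $k$ on a closed connected Riemann surface $\Sigma$ with canonical bundle $K$. Regard $E$ as a real symplectic bundle. A symplectic connection $D$ on $E$ is {\it positive} if its curvature has the form $-JR_D\cdot{\rm vol}$ with $R_D$ positive definite everywhere. Let $\cA^+$ be the space of positive connections.

A {\it quadric bundle} is a holomorphic structure on $E$ together with $\beta\in H^0(\Sym^2E\otimes K)$, which we view as a map $E^*\to E\otimes K$. We call it {\it ample} if every nonzero holomorphic subbundle of $E^*$ on which this map vanishes has negative degree. For $\beta=0$ this is the usual ampleness of $E$. Let $\cQ$ be the space of ample quadric bundles on $E$.

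\begin{thmC}
The spaces $\cA^+$ and $\cQ$ are joined by weak homotopy equivalences which commute with the unitary gauge group. If $\Sigma=S^2$, and $\cU_0$ is the group of unitary gauge transformations equal to the identity at one point, then $\Omega_k^+$ is weakly equivalent to $\cQ/\cU_0$, and the homotopy fibre of $\Omega_k^+\to\Omega_k$ is weakly equivalent to $\cQ$.
\end{thmC}

For example, if $n=1\le k$, every quadric bundle on $S^2$ is ample, so $\Omega_k^+$ is weakly contractible. In general genus we obtain a Milnor--Wood inequality together with a description of its extremal case.

\begin{corD}
Let $\Sigma$ have genus $g$. Then $\cA^+$ is nonempty if and only if $k\ge n(1-g)$. If $g\ge1$ and $k=n(1-g)$, then $\cA^+$ is weakly equivalent to the space of maps from $\Sigma$ to $\rU(n)/\rO(n)$.
\end{corD}

Theorem C is an analogue, for a curvature inequality, of the correspondence of Hitchin, Donaldson and Corlette \cite{Hit,Don,Cor} between flat connections and Higgs bundles. Quadric bundles appear in that theory as minima of the Hitchin function for $\Sp(2n)$, see \cite{GGM,Oli}, and Corollary D parallels the Cayley correspondence of \cite{GGM}. For $n=1$, connections with curvature of one sign were studied by Giroux \cite{Gir} in terms of contact structures, and by Seidel \cite{Sei}, who related them to nonnegative paths. Both obtained Milnor--Wood inequalities. The existence of positively curved metrics on ample bundles over curves, which we use, is due to Umemura and to Campana and Flenner \cite{Ume,CF}. Related equations of prescribed curvature on Higgs bundles are solved in \cite{FWYY}. Theorem B(i) is in the spirit of Segal's theorem on rational maps \cite{Seg} and Mitchell's filtration of $\Omega\SU(n)$ \cite{Mit}.

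\subsection{Outline of the proof}

The papers \cite{LaM,Sli,WZ} follow the eigenvalues of a generic loop through their collisions. In a family with many parameters the collisions become arbitrarily complicated, so we take a different route.

{\bf Step 1.} A loop is the clutching function of a bundle on $S^2$. Positive loops correspond, up to a convex choice, to positive connections.

{\bf Step 2.} A symplectic connection splits as $D=\nabla+\beta+\alpha$, with $\nabla$ unitary and $\beta,\alpha$ of types $(1,0),(0,1)$. In a harmonic gauge $\beta$ need not be holomorphic, since $D$ is not flat. The central observation is that adding $\tr R_D$ to the energy density corrects this defect exactly, and that the added term is strictly convex and proper when $D$ is positive. So there is a canonical gauge in which $\beta$ is holomorphic. In this gauge $\alpha$ can be scaled to zero without losing positivity. The remaining condition is convex in the Hermitian metric once $\beta$ is scaled up. This proves Theorem C.

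{\bf Step 3.} On $S^2$, ample quadric bundles with $E$ globally generated are described by finitely many matrices. Two of them form an isotropic $n$-frame in $\C^{2k}$, and such frames have the homotopy type of $\rO(2k)/\rO(2d)$.

{\bf Step 4.} The space $\cQ$ is smooth, and the bundles which are not globally generated have complex codimension exactly $k-2$ in it. This explains the number $2k-4$.

\medskip
The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:pre} fixes notation and computes the curvature.
\item Section \ref{sec:basic} carries out Step 1 and constructs the square in Theorem A.
\item Section \ref{sec:corr} proves Theorem C and Corollary D.
\item Section \ref{sec:model} studies the matrix model.
\item Section \ref{sec:sphere} proves Theorems A and B.
\item The appendix holds the a priori estimates, a dimension count, and the check for $\Sp(4)$.
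\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{The curvature of a symplectic connection}

Spaces of sections carry the $C^\infty$ topology. Fix a conformal metric on $\Sigma$. On $E$, let $J$ be multiplication by $i$, let $\<\cdot,\cdot\>$ be the real inner product, and let $\omega=\<J\cdot,\cdot\>$. Let $\cA$ be the affine space of connections preserving $\omega$, and let $\cU\subset\cG$ be the unitary and symplectic gauge groups.

Let $\p$ be the bundle of symmetric real endomorphisms of $E$ which anticommute with $J$. The $\p$-part of a symmetric endomorphism $M$ is $M^\p=\frac12(M+JMJ)$. Left multiplication by $J$ makes $\p$ a complex bundle. We put $N=E^*$ and write $s\mapsto s^\flat$ for the antilinear isomorphism $E\to N$ given by the metric. It identifies $\p$ with $\Sym^2E\subset{\rm Hom}(N,E)$. Polar decomposition gives $\cG=\exp(\Gamma(\p))\,\cU$.

Subscripts $1,2$ denote evaluation on an oriented orthonormal frame $e_1,e_2$ of $T\Sigma$. Every $D\in\cA$ is uniquely
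$$D=\nabla+\varphi,\qquad\varphi=\beta+\alpha,\qquad\beta_2=J\beta_1,\quad\alpha_2=-J\alpha_1,$$
where $\nabla$ is unitary and $\beta,\alpha$ are $\p$-valued $1$-forms. Thus $\beta$ is a smooth section of $\Sym^2E\otimes K$. We identify $\nabla$ with the holomorphic structure it defines. Put $R_D=JF_D(e_1,e_2)$ and $\dv\varphi=(\nabla_1\varphi)_1+(\nabla_2\varphi)_2$. For $u\in\cG$ we have
\begin{equation}\label{eq:gauge}
R_{u^{-1}Du}=u^TR_Du.
\end{equation}

\begin{lemma}\label{lem:curv}
We have
\begin{equation}\label{eq:curv}
R_D=\big(R_\nabla+2\beta_1^2-2\alpha_1^2\big)+\big(\dv\alpha-\dv\beta\big),
\end{equation}
where the first bracket commutes with $J$ and the second is $R_D^\p$. Moreover, $\beta$ is holomorphic if and only if $\dv\varphi=R_D^\p$.
\end{lemma}

\begin{proof}
We have $F_D(e_1,e_2)=F_\nabla(e_1,e_2)+d_\nabla\varphi(e_1,e_2)+[\varphi_1,\varphi_2]$. From $\varphi_1=\beta_1+\alpha_1$ and $\varphi_2=J(\beta_1-\alpha_1)$ we get $J[\varphi_1,\varphi_2]=2\beta_1^2-2\alpha_1^2$. At a point where the frame is parallel,
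\begin{align*}
Jd_\nabla\beta(e_1,e_2)&=-\nabla_1\beta_1-J\nabla_2\beta_1=-\dv\beta,\\
Jd_\nabla\alpha(e_1,e_2)&=\nabla_1\alpha_1-J\nabla_2\alpha_1=\dv\alpha.
\end{align*}
This gives \eqref{eq:curv}. Finally, $\beta$ is holomorphic exactly when $d_\nabla\beta=0$, and $\dv\varphi-R_D^\p=2\dv\beta$.
\end{proof}

We regard $\cQ$ as a subset of $\cA$ by sending $(\nabla,\beta)$ to $\nabla+\beta$.

\subsection{Holomorphic structures on the sphere}\label{sec:strata}

The kernel sheaf $N_0$ of a holomorphic map $\beta:N\to E\otimes K$ is a subbundle of $N$. On $S^2$ every holomorphic bundle is a sum of line bundles. So there the following are equivalent: $(E,\beta)$ is ample; $N_0$ is a sum of negative line bundles; $\beta$ is injective on $H^0(N)$.

Let $\cC$ be the affine space of holomorphic structures on $E\to S^2$. We use the following standard facts, see \cite{AB}. Near any point, complex gauge transformations identify $\cC$ with the product of an open set in a Fr\'echet space and a {\it slice}, which is a neighborhood of $0$ in $H^1(\End E)$. The structures of a given splitting type form a complex submanifold of codimension $h^1(\End E)$, and this stratification is locally finite.

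Thanks to the slices, general position works as in finite dimensions. If we remove from a complex manifold a closed analytic subset of codimension at least $c$, then the inclusion of the complement is $(2c-1)$-connected, and $H_{2c}$ of the pair is free abelian on the irreducible components of codimension $c$. Codimensions are always complex.

\section{Positive loops, connections and the index map}\label{sec:basic}

In this section $\Sigma=S^2$.

\subsection{The Clutching Lemma}

Let $x_0,x_1$ be the poles. Use the height $h\in[0,1]$, with $h(x_0)=0$, and the longitude $t\in\R/\Z$, so that $dh\wedge dt$ is the area form. Fix a unitary frame of $E$ at $x_0$. Let $\cU_0\subset\cG_0$ consist of the gauge transformations which fix this frame.

\begin{lemma}[Clutching Lemma]\label{lem:clutch}
The map $\cA\to\cA/\cU_0$ is a principal bundle, and there is a weak equivalence of pairs $(\cA/\cU_0,\cA^+/\cU_0)\to(\Omega_k,\Omega_k^+)$. Hence $\cA^+$ is weakly equivalent to the homotopy fibre of $\Omega_k^+\to\Omega_k$.
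\end{lemma}

\begin{proof}
Given $D$, trivialize $E$ away from $x_1$ by transporting the frame at $x_0$ along the meridians. Take the frame which reaches $x_1$ along $t=0$, and use it in the same way to trivialize $E$ away from $x_0$. The transition function is a loop $\gamma\in\Omega_k$. In the two trivializations,
$$D=d-\Theta\,dt\quad\text{and}\quad D=d-\hat\Theta\,dt,\qquad\hat\Theta=\gamma^{-1}\Theta\gamma-\gamma^{-1}\gamma'.$$
Let $\cR$ be the space of pairs $(\gamma,\Theta)$ such that $\Theta\,dt$ is smooth at $x_0$ and $\hat\Theta\,dt$ is smooth at $x_1$. To give $D$ is to give such a pair and a framed symplectic isomorphism from $E$ to the bundle clutched by $\gamma$. So $\cA\to\cR$ is a principal $\cG_0$-bundle, and $\cA/\cU_0\to\cR$ is a bundle with contractible fibre $\cG_0/\cU_0$.

Let $\mathcal P=\{JP:P=P^T>0\}$, an open convex cone invariant under conjugation. The curvature is $-\partial_h\Theta\,dh\wedge dt$. So the set $\cR^+$ of positive pairs is defined by $\partial_h\Theta\in\mathcal P$ for $0\le h\le1$. Since $\Theta(0,t)=\hat\Theta(1,t)=0$,
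\begin{equation}\label{eq:hol}
\gamma'\gamma^{-1}=\int_0^1\partial_h\Theta\,dh.
\end{equation}
Thus $\cR^+$ maps to $\Omega_k^+$. The fibres of $\cR\to\Omega_k$ and of $\cR^+\to\Omega_k^+$ are convex.

Both maps have local sections. Take a function $\rho\ge0$ with compact support in $(0,1)$ and integral $1$, and a cutoff $\chi$ equal to $1$ near $0$ and to $0$ near $1$. Put
$$\partial_h\Theta=\rho(h)p(t)+\epsilon\big(\chi(h)J+(1-\chi(h))\gamma J\gamma^{-1}\big),$$
with $p$ determined by \eqref{eq:hol}. This defines an element of $\cR$. If $\gamma$ is positive and $\epsilon>0$ is small, then $p(t)\in\mathcal P$ and the element lies in $\cR^+$. A partition of unity gives global sections, and linear interpolation shows that both maps are homotopy equivalences. The last assertion follows because $\cA$ is contractible.
\end{proof}

\begin{remark}\label{rk:corner}\rm
The inclusion of $\Omega_k^+$ into the space of positive $C^1$ paths of degree $k$ from $I$ to $I$ is a weak equivalence. Given a compact family of such paths, extend each generator $P$ periodically and move it linearly to a fine mollification. The solution $\tilde\gamma$ then ends at $e^{-\xi}$ with $\xi$ small. Replace it by $\tilde\gamma(t)e^{(1-\chi(t))\xi}$, with $\chi$ as above. This homotopy preserves positivity and $\Omega_k^+$, and it ends in $\Omega_k^+$.
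\end{remark}

\subsection{The real Cauchy--Riemann operator}\label{sec:index}

Let $X=L^2_2(N)$ and $Y=L^2_1(\Lambda^{0,1}\otimes N)$ be Sobolev spaces. The $(1,0)$-part of $D$ is $\partial_\nabla+\beta$. Conjugating it by $\flat$ gives the real linear operator
$$T_D:X\to Y,\qquad T_Ds=\db s+(\beta s)^\flat.$$
It is Fredholm of real index $-2d$, and any two operators $T_D$ differ by a compact one. An $E$-valued $(1,0)$-form $\theta$ of class $L^{3/2}$ defines an element of the complex dual $Y^*$ by
$$(\theta,y)=\frac{i}{2\pi}\int_{S^2}\theta\wedge y.$$
For continuous $\theta\ne0$ we have $(\theta,\theta^\flat)>0$.

\begin{lemma}[Injectivity Lemma]\label{lem:inj}
\ \begin{enumerate}
\item[(i)] Let $(\db,\beta)\in\cQ$. Let $\ell:X\to Y^*$ be complex linear, with $\ell=\beta$ on $\ker\db$ and $(\ell s,\db s)=0$ for all $s$. Let $\rho$ be an antilinear map from the image of $\ell$ to $Y$, with $(\theta,\rho\theta)>0$ for $\theta\ne0$. Then $\db+\rho\ell$ is injective.
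\item[(ii)] $T_D$ is injective for $D\in\cQ\cup\cA^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\db s+\rho\ell s=0$, pairing with $\ell s$ gives $\ell s=0$. Then $\db s=0$ and $\beta s=0$, so $s=0$ by ampleness.

(ii) For $D\in\cQ$ take $\ell=\beta$ and $\rho=\flat$. Since $\beta$ is symmetric and holomorphic, $\beta s\wedge\db s$ is a constant multiple of the exact form $d(\beta(s,s))$, so (i) applies. Now let $D\in\cA^+$ and let $s$ be a section of $E$ with $D^{1,0}s=0$. Then $D_2s=-JD_1s$, so
$$0=\int d\big(\omega(s,Ds)\big)=-\int\big(2|D_1s|^2+\<R_Ds,s\>\big),$$
and $s=0$.
\end{proof}

Assume $d\ge0$. Let $\cF$ be the space of real Fredholm operators $X\to Y$ of index $-2d$, and let $\cI\subset\cF$ consist of the injective ones. Let $\cI_c\subset\cI$ consist of the compact perturbations of the $T_D$. We recall the standard consequences of the theorems of Kuiper and Palais \cite{Kui,Pal}. We have $\cF\simeq B\rO$, and the cokernel gives $\cI\simeq B\rO(2d)$. Dividing by compact operators does not change the homotopy type of $\cF$, and $\cI$ fibres over the quotient with fibre $\cI_c$. So $\cI_c$ is the homotopy fibre of $\cI\to\cF$. The invertible compact perturbations of the identity of $Y$ act transitively on $\cI_c$, which gives $\cI_c\simeq\rO/\rO(2d)$. Under this equivalence, the stabilization $L\mapsto{\rm id}\oplus L$ of injections $L:\R^{2n}\to\R^{2k}$ is the $(2k-1)$-connected map $\rO(2k)/\rO(2d)\to\rO/\rO(2d)$.

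The family $T_D$ is $\cU_0$-equivariant, and Hilbert bundles are trivial. Hence it defines a map of pairs
$$(\cA/\cU_0,\cA^+/\cU_0)\to(\cF,\cI).$$
By Lemma \ref{lem:clutch}, this gives {\it the square in Theorem A}. Its lower map is the real form of the index of $\db$, which is the Bott map up to sign conventions \cite{Ati}. The induced map of homotopy fibres is the restriction to $\cA^+$ of
$$\tau:\cQ\cup\cA^+\to\cI_c,\qquad\tau(D)=T_D.$$

\section{Positive connections and ample quadric bundles}\label{sec:corr}

In this section $\Sigma$ has any genus. Let $\cQ^+\subset\cA^+$ consist of the positive connections with $\alpha=0$ and $\beta$ holomorphic. By Lemma \ref{lem:curv}, these are the quadric bundles satisfying $R_\nabla+2\beta_1^2>0$.

\subsection{The Gauge Fixing Lemma}

Let $D\in\cA$, and let $Q$ be a smooth positive definite symmetric endomorphism of $E$. For $u\in\cG$ put
$$(D,Q)^u=(u^{-1}Du,\,u^TQu),\qquad\mu(D,Q)=Q^\p-\dv\varphi.$$
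The map $\mu$ is $\cU$-equivariant. Its zeros are the critical points of $\int(|\varphi|^2+\tr Q)$ along the $\cG$-orbits.

\begin{lemma}[Gauge Fixing Lemma]\label{lem:gauge}
There is a unique $\xi\in\Gamma(\p)$ with $\mu((D,Q)^{\exp\xi})=0$. It depends continuously on $(D,Q)$.
\end{lemma}

\begin{proof}
The action of $\exp(t\eta)$, $\eta\in\Gamma(\p)$, has derivative $\dot\varphi=\nabla\eta$, $\dot\nabla=[\varphi,\eta]$, $\dot Q=\eta Q+Q\eta$. So the derivative of $\mu$ is
$$\mathcal L\eta=\nabla^*\nabla\eta+\sum_i[\varphi_i,[\varphi_i,\eta]]+(\eta Q+Q\eta)^\p.$$
This operator is elliptic and self-adjoint, and
\begin{equation}\label{eq:convex}
\int\<\mathcal L\eta,\eta\>=\int\big(|\nabla\eta|^2+|[\varphi,\eta]|^2+2\tr(\eta Q\eta)\big)>0\qquad(\eta\ne0).
\end{equation}
Hence $\mathcal L$ is invertible between H\"older spaces.

Suppose $\xi_0,\xi_1$ are solutions. Write $e^{\xi_1}=e^{\xi_0}e^\eta\kappa$ with $\kappa\in\cU$. The function $t\mapsto\int\<\mu((D,Q)^{e^{\xi_0}e^{t\eta}}),\eta\>$ vanishes at $0$ and $1$. By \eqref{eq:convex} we get $\eta=0$, so $\xi_0=\xi_1$. Continuous dependence follows from uniqueness, elliptic regularity and the implicit function theorem.

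For existence, put $Q_0=\dv\varphi+cI$ with $c$ so large that $Q_0>0$. Then $\mu(D,Q_0)=0$. Let $Q_\sigma=(1-\sigma)Q_0+\sigma Q$. The set of $\sigma\in[0,1]$ for which $(D,Q_\sigma)$ has a solution contains $0$, and it is open by the implicit function theorem. It is closed because the solutions are bounded in every $C^m$ norm, by Lemma \ref{lem:est} in the appendix.
\end{proof}

\begin{proposition}\label{prop:retract}
$\cQ^+$ is a $\cU$-equivariant deformation retract of $\cA^+$.
\end{proposition}

\begin{proof}
For $D\in\cA^+$ apply Lemma \ref{lem:gauge} with $Q=R_D$. By \eqref{eq:gauge} and Lemma \ref{lem:curv}, the homotopy $e^{-t\xi}De^{t\xi}$ retracts $\cA^+$ onto the set of positive connections with $\beta$ holomorphic.

Let $D$ be such a connection. The first bracket in \eqref{eq:curv} equals $R'=\frac12(R_D+J^TR_DJ)$, so it is positive definite. For $0\le t\le1$, formula \eqref{eq:curv} with $\dv\beta=0$ gives
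$$R_{\nabla+\beta+t\alpha}=tR_D+(1-t)R'+2(1-t^2)\alpha_1^2>0.$$
So scaling $\alpha$ to zero completes the retraction. Both steps commute with $\cU$.
\end{proof}

\subsection{Changing the Hermitian metric}

Fix a quadric bundle. For a Hermitian metric $m$ on $N$ and $e\in N_x$, put
$$\lambda_m(e)=\min\big\{\Delta|s|_m^2(x):\ s\text{ a local holomorphic section with }s(x)=e\big\}.$$
By the Bochner formula, $\lambda_m$ is a positive multiple of minus the curvature form of $m$. We call $m$ {\it admissible} if $\lambda_m$ is positive definite on $\ker\beta_x$ for every $x\in\Sigma$. Since $\Delta|s|^2_m$ is linear in $m$, the admissible metrics form a convex set. By compactness of $\Sigma$, admissibility is an open condition on $(\db,\beta,m)$.

\begin{lemma}\label{lem:metric}
A quadric bundle has an admissible metric if and only if it is ample.
\end{lemma}

\begin{proof}
Curvature decreases in holomorphic subbundles. So an admissible metric is negatively curved on every subbundle killed by $\beta$, and such a subbundle has negative degree.

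Conversely, let the quadric bundle be ample, with kernel bundle $N_0$. Every nonzero quotient bundle of $N_0^*$ has positive degree. A bundle on a curve with this property is ample \cite{Har}, and therefore has a metric of positive curvature \cite{Ume,CF}. So $N_0$ has a metric $m_0$ of negative curvature. Choose a metric $m_1$ on $N/N_0$ and a smooth splitting of the projection $\pi:N\to N/N_0$. For $m=m_0\oplus bm_1$, the second fundamental form of $N_0$ has squared norm $O(1/b)$. So $\lambda_m$ is positive definite on $N_0$ when $b$ is large.

We have $\ker\beta_x=(N_0)_x$ outside finitely many points $y_i$. Take a coordinate $z_i$ centered at $y_i$ and a cutoff $\chi_i$ equal to $1$ near $y_i$, with disjoint supports, and put
$$|s|^2_{m'}=|s|_m^2+b'\sum_i\chi_i|z_i|^2\,|\pi s|^2_{m_1}.$$
If $s(x)\in N_0$, the added function is nonnegative and vanishes at $x$. Hence $\lambda_{m'}\ge\lambda_m$ on $N_0$. At $y_i$ we have $\lambda_{m'}(e)=\lambda_m(e)+c_ib'|\pi e|_{m_1}^2$ with $c_i>0$. This is positive definite on the whole fibre when $b'$ is large. So $m'$ is admissible.
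\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cQ'$ be the set of quadric bundles for which the given metric is admissible. This means that $R_\nabla$ is positive definite on $\ker\beta_1$ at every point. By Lemma \ref{lem:metric}, $\cQ^+\subset\cQ'\subset\cQ$.

Multiplying $\beta$ by $b\ge1$ preserves $\cQ^+$ and $\cQ'$. Over a compact subset of $\cQ'$, the open sets of unit vectors on which $R_\nabla+2b^2\beta_1^2$ is positive increase with $b$ and cover all unit vectors. So for large $b$ the compact set is moved into $\cQ^+$. Thus $\cQ^+\to\cQ'$ is a weak equivalence.

Let $\tilde\cQ$ be the space of triples $(\db,\beta,m)$ with $m$ admissible. There is a unique positive automorphism of $N$ carrying $m$ to the given metric. Transporting $(\db,\beta)$ by it identifies $\tilde\cQ$ with the product of $\cQ'$ and the space of all metrics. So $\cQ'\to\tilde\cQ$ is a homotopy equivalence. On the other hand, $\tilde\cQ$ is open in the product of $\cQ$ and the space of metrics, and its fibres over $\cQ$ are nonempty and convex. By a partition of unity, $\tilde\cQ\to\cQ$ is a homotopy equivalence.

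Together with Proposition \ref{prop:retract}, this shows that the $\cU$-equivariant inclusions
\begin{equation}\label{eq:zigzag}
\cA^+\supset\cQ^+\subset\cQ
\end{equation}
are weak equivalences. The statements about $S^2$ follow from Lemma \ref{lem:clutch}.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $(E,\beta)$ be ample, and let $E'=(N/N_0)^*$ have rank $r$. Then $\beta$ is a section of $\Sym^2E'\otimes K$ whose determinant is not identically zero. So $\deg E'\ge r(1-g)$. If $g=0$, then $-\deg N_0\ge n-r$. If $g\ge1$ and $r<n$, then $-\deg N_0>0\ge(n-r)(1-g)$. In all cases $k=\deg E'-\deg N_0\ge n(1-g)$. Conversely, in each degree at least $1-g$ there is a line bundle $L$ with $H^0(L^2\otimes K)\ne0$. Sums of these give ample quadric bundles of every degree $k\ge n(1-g)$.

If $g\ge1$ and $k=n(1-g)$, the same count shows that $(E,\beta)$ is ample exactly when $\beta$ is nondegenerate at every point. For a smooth nondegenerate $\beta$, the holomorphic structures with $\db\beta=0$ form an affine space. It contains $\db_0-\frac12(\db_0\beta)\beta^{-1}$, for any fixed $\db_0$. So $\cQ$ is homotopy equivalent to the space of smooth nondegenerate $\beta$. Since $E\otimes K^{1/2}$ has degree zero, this is the space of maps from $\Sigma$ to ${\rm GL}(n,\C)/\rO(n,\C)\simeq\rU(n)/\rO(n)$.
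\end{proof}

\section{A finite-dimensional model}\label{sec:model}

Let $k\ge n$. Let $A$ be a complex $k\times k$ matrix, and let $B,C$ be complex $k\times n$ matrices. The pair $(A,C)$ is {\it controllable} if $(z-A,\,-C)$ has rank $k$ for every $z\in\C$. Equivalently, no left eigenvector of $A$ annihilates $C$. We define
\begin{align*}
\cW&=\{(A,C)\text{ controllable}\},\\
\Gamma&=\{(C,B):\ C^TB+B^TC=0\},\\
\cV&=\{(C,B)\in\Gamma:\ \ker C\cap\ker B=0\},\\
\cZ&=\{(A,C,B):\ (A,C)\in\cW,\ (C,B)\in\cV\}.
\end{align*}
Thus $\Gamma$ consists of the maps $\C^n\to\C^{2k}$ whose image is isotropic for the quadratic form $x^Ty$, and $\cV$ consists of the injective ones. Along $\cV$ the equations of $\Gamma$ are independent. So $\cV$ is a complex manifold of dimension $2nk-n(n+1)/2$.

\begin{lemma}\label{lem:stiefel}
The formula $Lv=Cv+\overline{Bv}$ defines a homotopy equivalence from $\cV$ to the space of real linear injections $\R^{2n}\to\R^{2k}$. In particular, $\cV\simeq\rO(2k)/\rO(2d)$ is $(2d-1)$-connected.
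\end{lemma}

\begin{proof}
Every real linear map has this form for a unique $(C,B)$, and
$$|Lv|^2=|Cv|^2+|Bv|^2+2\,{\rm Re}\,(v^TC^TBv).$$
So $\cV$ corresponds to the injections for which $|Lv|^2$ is a Hermitian form. Polar decomposition retracts both spaces onto the isometric embeddings.
\end{proof}

\begin{lemma}\label{lem:control}
The complement of $\cW$ has codimension at least $n$, so $\cW$ is $(2n-2)$-connected. The complement of $\cZ$ in $\C^{k\times k}\times\cV$ has codimension at least $n$ if $d\ge1$, and at least $n-1$ if $d=0$.
\end{lemma}

\begin{proof}
Suppose $\dim\ker C=i$. The covectors annihilating $C$ form a projective space of dimension $d+i-1$, and having a given left eigenvector imposes $k-1$ conditions on $A$. So the $A$ for which $(A,C)$ is not controllable have codimension at least $n-i$.

Such $C$ have codimension $i(d+i)$, and $i(d+i)+n-i\ge n$. For such $C$, the equations of $\Gamma$ impose $\frac12n(n+1)-\frac12i(i+1)$ linear conditions on $B$. So the corresponding locus in $\cV$ has codimension $id+\frac12i(i-1)$. Adding $n-i$ gives the second assertion.
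\end{proof}

We need the following homological form of a theorem of Hamm \cite{Ham}.

\begin{lemma}\label{lem:hamm}
If a cone $\Gamma'\subset\C^m$ is defined by $r$ homogeneous polynomials, then $H_i(\Gamma',\Gamma'\setminus0)=0$ for $i<m-r$.
\end{lemma}

\begin{proof}
The complement of $\Gamma'$ is a union of $r$ smooth affine varieties of dimension $m$ with affine intersections. By the Andreotti--Frankel theorem and Mayer--Vietoris, it has no cohomology in degrees $\ge m+r$. Now apply Alexander duality in the unit sphere.
\end{proof}

\begin{proposition}\label{prop:model}
For $n\ge2$, the map $\cZ\to\cW\times\cV$ is $(2k-3)$-connected.
\end{proposition}

\begin{proof}
If $d=0$, Lemma \ref{lem:control} shows that $\cZ\to\cV$ is $(2n-3)$-connected and that $\cW$ is $(2n-2)$-connected, which suffices. Let $d\ge1$. Then $\cW,\cV,\cZ$ are simply connected, so we may argue with homology.

The space $\cN=\C^{k\times k}\times\Gamma$ is contractible. Let $U_1\subset\cN$ be the open set where $(A,C)\in\cW$, and let $U_2=\C^{k\times k}\times\cV$. Scaling $B$ gives $U_1\simeq\cW$. Also $U_2\simeq\cV$ and $U_1\cap U_2=\cZ$. Put $\cY=\cN\setminus(U_1\cup U_2)$. We claim that
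\begin{equation}\label{eq:local}
H_i(\cN,\cN\setminus\cY)=0\qquad\text{for }i\le2k-2.
\end{equation}

Let $\cN_j\subset\cN$ be the locus where $(C,B):\C^n\to\C^{2k}$ has kernel of dimension $j$, for $1\le j\le n$. Near a point of $\cN_j$, write $(C,B)=(\delta',\delta'')$ on $\C^{n-j}\oplus\C^j$, with $\delta'$ injective. Let $V'$ be the image of $\delta'$. The equations say that $V'$ is isotropic, that $\delta''$ takes values in $V'^\perp$, and that the induced map $\C^j\to V'^\perp/V'\cong\C^{2d+2j}$ has isotropic image. So $\cN$ is locally the product of the manifold $\cN_j$ and a cone $\Gamma_j\subset\C^{j(2d+2j)}$ defined by $\frac12j(j+1)$ quadrics.

The manifold $\cN_j$ fibres over the Grassmannian of $j$-planes in $\C^n$. Its fibre is the space $\C^{k\times k}\times\cV$ for the numbers $(n-j,k)$. By Lemma \ref{lem:control}, $\cY\cap\cN_j$ has codimension at least $n-j$ in $\cN_j$.

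Now divide $\cY$ into finitely many smooth algebraic pieces, each contained in one $\cN_j$ and closed in the complement of the preceding pieces. Along a piece, $\cN$ is locally the product of that piece with $\C^c\times\Gamma_j$, where $c\ge n-j$. By Lemma \ref{lem:hamm}, the local homology of $\C^c\times\Gamma_j$ at the origin vanishes in degrees less than
$$2(n-j)+j(2d+2j)-\tfrac12j(j+1)=2n+2dj+\tfrac12j(3j-5),$$
and this number is at least $2k-1$. By the K\"unneth formula and Mayer--Vietoris, the removal of each piece has no relative homology in degrees $\le2k-2$. This proves \eqref{eq:local}.

Hence $U_1\cup U_2$ has no reduced homology in degrees $\le2k-3$. So
$$\tilde H_i(\cZ)\to\tilde H_i(\cW)\oplus\tilde H_i(\cV)$$
is bijective for $i\le2k-4$ and surjective for $i=2k-3$. The target equals $\tilde H_i(\cW\times\cV)$ for $i<(2n-1)+2d=2k-1$. Whitehead's theorem completes the proof.
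\end{proof}

\section{Positive loops in $\Sp(2n)$}\label{sec:sphere}

From now on $\Sigma=\C\cup\{\infty\}$, with coordinate $z$, and $k\ge n\ge2$. Let $\cC^\circ\subset\cC$ and $\cQ^\circ\subset\cQ$ be the open sets where $E$ is globally generated. This means that $E\cong\bigoplus\cO(a_i)$ with all $a_i\ge0$.

\subsection{Globally generated bundles}

\begin{proposition}\label{prop:gg}
The map $\tau:\cQ^\circ\to\cI_c$ is $(2k-3)$-connected.
\end{proposition}

\begin{proof}
{\bf Step 1: Describe the bundles by matrices.}
This is the classical construction of Martin and Hermann \cite{MH}. Fix a basis of $E_\infty$, so that $N_\infty=\C^n$. The spaces $H^0(E)$ form a vector bundle of rank $k+n$ over $\cC^\circ$. Let $\cM\to\cC^\circ$ be the fibre bundle of bases $u_1,\dots,u_k,v_1,\dots,v_n$ of $H^0(E)$ such that $u_i(\infty)=0$ and the $v_j(\infty)$ are the fixed basis. Each $zu_i$ is again a holomorphic section, so
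\begin{equation}\label{eq:AC}
zu=Au+Cv
\end{equation}
for unique matrices $A,C$.

The basis embeds $N$ as a subbundle of $\cO^{k+n}$. By \eqref{eq:AC} and comparison of ranks, $N$ is the kernel of $(z-A,\,-C):\cO^{k+n}\to\cO(1)^k$. The image has rank $k$ and degree $k$, so this map is onto and $(A,C)\in\cW$. Conversely, for $(A,C)\in\cW$ the kernel $N_{A,C}$ has rank $n$ and degree $-k$, and the coordinates $u,v$ form such a basis for its dual. So $\cM\to\cW$ is also a fibre bundle. Its fibre consists of the smooth isomorphisms $N\to N_{A,C}$ which are the identity at $\infty$.

\smallskip
{\bf Step 2: Describe $\beta$.}
Write $\beta=q\,dz$, where $q\in H^0(\Sym^2E)$ vanishes to second order at $\infty$. Since all $a_i\ge0$, multiplication $\Sym^2H^0(E)\to H^0(\Sym^2E)$ is a surjection of vector bundles over $\cM$. So, as a quadratic form on $N$,
$$q=u^TSu+2u^TBv+v^TS'v,$$
with $S,S'$ symmetric. Near $\infty$ the $v_j$ are coordinates on the fibres of $N$, and $u=z^{-1}Cv+O(z^{-2})$. Hence the vanishing condition says that $S'=0$ and $(C,B)\in\Gamma$.

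The holomorphic sections of $N$ are the constant vectors $(0,e)$ with $e\in\ker C$, and
\begin{equation}\label{eq:betaker}
\beta(0,e)=\sum_i(Be)_i\,u_i\,dz.
\end{equation}
So $(E,\beta)$ is ample exactly when $(C,B)\in\cV$. Put $\tilde\cM=\cM\times_\cW\cZ$. We have shown that $\tilde\cM\times\Sym^2\C^k\to\cM\times_{\cC^\circ}\cQ^\circ$ is an affine bundle. Taking $S=0$, we get a weak equivalence $\tilde\cM\to\cM\times_{\cC^\circ}\cQ^\circ$ over $\cM$.

\smallskip
{\bf Step 3: Compare homotopy fibres.}
Let $\Phi$ be the homotopy fibre of $\tilde\cM\to\cM$. Since $\cM$ fibres over both $\cW$ and $\cC^\circ$, the space $\Phi$ is weakly equivalent to the homotopy fibres of $\cZ\to\cW$ and of $\cQ^\circ\to\cC^\circ$. By Proposition \ref{prop:model}, $\Phi\to\cV$ is $(2k-3)$-connected.

If $E$ has a summand of degree $a_n\le-1$, then
$$h^1(\End E)\ge\sum_{i<n}(a_i-a_n-1)\ge k+1.$$
So $\cC^\circ$ is $2k$-connected, and $\Phi\to\cQ^\circ$ is $2k$-connected. By Lemma \ref{lem:stiefel} and Section \ref{sec:index}, it remains to show that $\Phi\to\cQ^\circ\to\cI_c$ is homotopic to $\Phi\to\cV$ followed by the stabilization $L\mapsto{\rm id}\oplus L$.

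\smallskip
{\bf Step 4: Identify the operator.}
The forms $\theta_i=u_i\,dz$ have at most simple poles at $\infty$. So they are linearly independent elements of $Y^*$. Stokes' theorem and \eqref{eq:AC} give
\begin{equation}\label{eq:res}
(\theta_i,\db s)=\lim_{z\to\infty}z\,u_i(s)=(Cs(\infty))_i.
\end{equation}
Let $X_0=\{s\in X:s(\infty)=0\}$. On $X_0$ the operator $\db$ is injective of complex index $-k$. So $\db X_0$ is the annihilator of the $\theta_i$. Let $\rho_0:Y^*\to Y$ be the Riesz isomorphism. Let $w_1,\dots,w_k$ be the basis of the span of the $\rho_0\theta_i$ which is dual to $\theta_1,\dots,\theta_k$. Define
$$\ell_1s=\sum_i(Bs(\infty))_i\,\theta_i,\qquad\rho_1\Big(\sum_ic_i\theta_i\Big)=\sum_i\bar c_iw_i.$$
By \eqref{eq:betaker}, $\ell_1=\beta$ on $\ker\db$. By \eqref{eq:res} and $(C,B)\in\Gamma$, we have $(\ell_1s,\db s)=0$.

The hypotheses of Lemma \ref{lem:inj}(i) are convex in $\ell$ and in $\rho$. Therefore the three linear homotopies
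$$(\ell,\rho):\qquad(\beta,\flat)\rightsquigarrow(\beta,\rho_0)\rightsquigarrow(\ell_1,\rho_0)\rightsquigarrow(\ell_1,\rho_1)$$
deform $T_D$ to $T_1=\db+\rho_1\ell_1$ through injective operators. They are continuous over $\tilde\cM$, and they stay in $\cI_c$ because each $\rho\ell$ is compact.

For $e\in\C^n$ let $s_e\in X$ be the unique section with $s_e(\infty)=e$ and $\db s_e\in{\rm span}(w_i)$. By \eqref{eq:res}, $\db s_e=\sum(Ce)_iw_i$. Consider the isomorphisms
\begin{align*}
G_X&:X_0\oplus\C^n\to X,&(s,e)&\mapsto s+s_e,\\
G_Y&:X_0\oplus\C^k\to Y,&(s,c)&\mapsto\db s+\textstyle\sum_ic_iw_i.
\end{align*}
Then $T_1=G_Y({\rm id}\oplus L)G_X^{-1}$, where $Le=Ce+\overline{Be}$. The maps $G_X,G_Y$ depend only on the point of $\cM$, and they vary by compact operators. Since $\Phi\to\cM$ is null-homotopic, over $\Phi$ we can deform them to constants. This is the required homotopy.
\end{proof}

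\subsection{The remaining bundles}

\begin{proposition}\label{prop:rest}
In each slice, $\cQ$ is a complex manifold. The closed analytic subset $\cQ\setminus\cQ^\circ$ has codimension at least $k-2$. It has an irreducible component of codimension $k-2$, and for $n=2$ it has infinitely many.
\end{proposition}

\begin{proof}
Let $(E,\beta)$ be ample. Over the slice through $E$, elliptic theory reduces $\db\beta=0$ to a holomorphic equation on an open subset of $H^1(\End E)\times H^0(\Sym^2E\otimes K)$, with values in $H^1(\Sym^2E\otimes K)$. Its derivative at $(0,\beta)$ in the first variable is $\eta\mapsto\eta\beta+\beta\eta^T$. By Serre duality, the cokernel is dual to
$$\{\zeta\in H^0(\Sym^2N):\ \beta\zeta=0\}=H^0(\Sym^2N_0).$$
This vanishes, since $N_0$ is a sum of negative line bundles. So $\cQ$ is smooth.

Over a stratum of $\cC$, the spaces $H^0(\Sym^2E\otimes K)$ form a vector bundle, in which ampleness is an open condition. So the elements of $\cQ$ with a given splitting type, if there are any, form a submanifold of codimension
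\begin{equation}\label{eq:c}
c(E)=h^1(\End E)-h^1(\Sym^2E\otimes K).
\end{equation}
The remaining assertions are the content of Lemma \ref{lem:count} in the appendix.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
By Section \ref{sec:index} and \eqref{eq:zigzag}, we must show that $\tau:\cQ\to\cI_c$ is $(2k-4)$-connected and not $(2k-3)$-connected.

Let $\iota:\cQ^\circ\to\cQ$ be the inclusion. By Proposition \ref{prop:gg}, $\tau\iota$ is $(2k-3)$-connected. For $k=2$ this already shows that $\tau$ is onto on $\pi_0$. For $k\ge3$, Proposition \ref{prop:rest} shows that $\iota$ is $(2k-5)$-connected. So for $j\le2k-5$ the map $\iota_*$ is onto on $\pi_j$ and $\tau_*\iota_*$ is bijective, whence $\tau_*$ is bijective. For $j=2k-4$, $\tau_*$ is onto because $\tau_*\iota_*$ is.

If $\tau$ were $(2k-3)$-connected, then $\iota$ would be $(2k-4)$-connected. But $H_{2k-4}(\cQ,\cQ^\circ)\ne0$ by Proposition \ref{prop:rest} and Section \ref{sec:strata}.
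\end{proof}

\begin{proof}[Proof of Theorem B]
(i) The space $\rO/\rO(2d)$ is $(2d-1)$-connected, and $2k-4\ge2d$. So the homotopy fibre $\cQ$ is $(2d-1)$-connected.

(ii) The kernel is the quotient of $\pi_{2d}(\cQ)$ by the image of the finite group $\pi_{2d+1}(\Omega_k)=\pi_{2d+2}(\SU(n))$. If $n\ge3$, then $2d\le2k-6$, so $\pi_{2d}(\cQ)=\pi_{2d}(\rO/\rO(2d))=\Z$. If $n=2$, then $2d=2k-4$, and $H_{2d-1}(\cQ^\circ)=0$ by Proposition \ref{prop:gg}. So $\pi_{2d}(\cQ)=H_{2d}(\cQ)$ maps onto $H_{2d}(\cQ,\cQ^\circ)$, which has infinite rank by Proposition \ref{prop:rest}.

(iii) For $d=0$, the homotopy fibre product in Theorem A is the homotopy fibre of $\Omega_n\to B\rO$. The Bott map $\Omega_n\to B\rU$ is $(2n-1)$-connected, and the homotopy fibre of $B\rU\to B\rO$ is $\rO/\rU$. This gives the first assertion. The groups are $\pi_j(\rO/\rU)=\pi_{j+1}(\rO)$ by Bott periodicity. For $k=n=2$, the group $H_0(\cQ,\cQ^\circ)$ has infinite rank, and $\pi_0(\Omega_2^+)=\pi_0(\cQ)$ because $\Omega_2$ is simply connected.
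\end{proof}

\section{Appendix}

\subsection{The technical lemmas}

\begin{lemma}\label{lem:est}
Fix $D\in\cA$, and let $Q$ range over a compact set of smooth positive definite endomorphisms. Then the solutions $\xi$ of $\mu((D,Q)^{\exp\xi})=0$ are bounded in every $C^m$ norm.
\end{lemma}

\begin{proof}
Let $u=e^\xi$, and write $u^{-1}Du=\nabla'+\psi$ with $\nabla'$ unitary. Regard $H=uu^T$ as a symmetric $2$-tensor on the real bundle $E$, so that $DH=\nabla H+\varphi H+H\varphi$. In the gauge $u$ this tensor is the identity. Therefore
$$DH=2u\psi u^T,\qquad\Delta_DH=u\Big(2\dv\psi+4\sum_i\psi_i^2\Big)u^T,$$
where $\Delta_D=\tr D^2$ and $\dv\psi$ is taken with $\nabla'$. Since $uJu^T=J$, the equation $\dv\psi=(u^TQu)^\p$ becomes
\begin{equation}\label{eq:H}
\Delta_DH=\sum_iD_iH\,H^{-1}D_iH+HQH+JQJ.
\end{equation}
Below, $c$ and $C$ are positive constants independent of the solution.

{\it The bound on $H$.} Put $f=\tr H\ge2n$. We have $|\tr\Delta_DH-\Delta f|\le C(|DH|+f)$ and $H^{-1}\ge1/f$. The trace of \eqref{eq:H} gives
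\begin{equation}\label{eq:f}
\Delta f\ge\frac{|DH|^2}{f}+cf^2-C(|DH|+f)\ge\frac{|DH|^2}{2f}+cf^2-C'f.
\end{equation}
At a maximum of $f$ this gives $f\le C'/c$. Since $H^{-1}=J^THJ$, both $u$ and $u^{-1}$ are bounded.

{\it The bound on $DH$.} Now \eqref{eq:f} gives $\Delta f\ge c|\psi|^2-C$. Let $F$ be the curvature of $u^{-1}Du$, and let $Q'=u^TQu$. These tensors, and their derivatives for $u^{-1}Du$, are transforms by $u$ of bounded tensors. Hence $|F|+|Q'|\le C$ and $|\nabla'F|+|\nabla'Q'|\le C(1+|\psi|)$. Commuting derivatives gives
$$\sum_i\nabla'_i\nabla'_i\psi_j=\nabla'_j\dv\psi+\sum_i\nabla'_i(d_{\nabla'}\psi)_{ij}+\kappa\psi_j+\sum_i[(F_{\nabla'})_{ij},\psi_i],$$
where $\kappa$ is the Gauss curvature. Here $\dv\psi=Q'^\p$, while $(d_{\nabla'}\psi)_{ij}$ and $(F_{\nabla'})_{ij}+[\psi_i,\psi_j]$ are the symmetric and skew parts of $F_{ij}$. Pairing with $\psi_j$, we get
$$\tfrac12\Delta|\psi|^2\ge\sum_{i,j}|[\psi_i,\psi_j]|^2-C(1+|\psi|^2).$$
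So $\Delta(|\psi|^2+bf)\ge|\psi|^2-C$ for a large constant $b$. The maximum principle and the bound on $f$ now bound $\psi$, and hence $DH$.

The right side of \eqref{eq:H} is thus bounded. The $L^p$ and Schauder estimates bound all derivatives of $H$, and therefore of $\xi=\frac12\log H$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $k\ge n\ge2$. If $(E,\beta)$ is ample on $S^2$ and $E$ is not globally generated, then the number \eqref{eq:c} satisfies $c(E)\ge k-2$. Equality is attained for at least one such splitting type, and for infinitely many if $n=2$.
\end{lemma}

\begin{proof}
Put $F=E(-1)=\bigoplus\cO(f_i)$. Then $\sum f_i=d$ and $\Sym^2E\otimes K=\Sym^2F$. For $l\ge1$ let $p_l$ count the $f_i\ge l$, and let $q_l$ count the $f_i\le-l$. By hypothesis $q_2\ge1$. Since $d\ge0$, all $q_l\le n-1$. For $l\ge0$, ampleness makes $\beta:H^0(N(-l))\to H^0(E\otimes K(-l))$ injective. Comparing dimensions gives
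$$g_l:=\sum_{j>l}(p_j-q_j)\ge0,\qquad\text{and}\qquad d=g_0=p_1-q_1+g_1.$$

The number $h^1(\cO(a-b))$ counts the integers strictly between $a$ and $b$ when $a<b$, and is zero otherwise. Summing over these integers, we find
\begin{align*}
h^1(\End F)&=p_1q_1+\sum_{l\ge1}\big(p_{l+1}(n-p_l)+q_{l+1}(n-q_l)\big),\\
h^1(F\otimes F)&=q_1^2+2\sum_{l\ge1}q_{l+1}(n-p_l),\qquad\sum_ih^1(\cO(2f_i))=q_1+2\sum_{l\ge1}q_{l+1}.
\end{align*}
The average of the last two numbers is $h^1(\Sym^2F)$. Therefore
$$c(E)=p_1q_1-\tfrac12q_1(q_1+1)+\sum_{l\ge1}(g_l-g_{l+1})(n-p_l)+\sum_{l\ge1}q_{l+1}(n-q_l-1).$$
By summation by parts, the first sum equals
\begin{equation}\label{eq:abel}
g_1(n-p_1)+\sum_{l\ge2}g_l(p_{l-1}-p_l)\ \ge\ g_1q_1.
\end{equation}
The second sum is at least $n-q_1-1$. Using $p_1+g_1=d+q_1$, we obtain
$$c(E)\ge q_1d+n-1+\tfrac12q_1(q_1-3)\ge d+n-2=k-2.$$

For equality take $F=\cO(-2)\oplus F'$. If $d\le n-2$, let $F'=\cO(2)\oplus\cO(1)^d\oplus\cO^{n-2-d}$, so that $g_l=0$ for $l\ge1$. If $d>n-2$, let $F'$ have rank $n-1$ and degree $d+2$, with summands whose degrees differ by at most $1$. Then $p_1=n-1$, and $g_l=0$ whenever $l\ge2$ and $p_{l-1}\ne p_l$. In both cases $q_1=q_2=1$, $q_3=0$, and \eqref{eq:abel} is an equality. So $c(E)=k-2$. Let $\beta$ pair $\cO(-2)$ nontrivially with a summand of degree at least $2$, and have no other components. Then $N_0$ is a sum of negative line bundles, so $(E,\beta)$ is ample.

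Finally, let $n=2$ and $F=\cO(d+m)\oplus\cO(-m)$ with $m\ge2$. A nonzero off-diagonal $\beta$ makes it ample, and $c(E)=(d+2m-1)-(2m-1)=k-2$.
\end{proof}

\subsection{An elementary check in $\Sp(4)$}\label{sec:check}

This subsection is independent of the rest of the paper. All crossings of a positive loop with the eigenvalue $1$ count positively in the Maslov index \cite{RS}. So $\sum_{0\le t<1}\dim\ker(\gamma(t)-I)=2k$ for $\gamma\in\Omega_k^+$. If $k=n=2$, the time $t=0$ exhausts this sum. Then
$$M(t)=\frac{\gamma(t)-I}{\sin\pi t}$$
extends to a path of invertible matrices on $[0,1]$, with $M(1)=-M(0)$. The path $M(t)M(0)^{-1}$ joins $I$ to $-I$ in ${\rm GL}^+(4,\R)$. There are two homotopy classes of such paths, and the class is locally constant on $\Omega_2^+$.

Both classes occur. Let $W_1,W_2\subset\R^4$ be transverse symplectic planes with compatible complex structures $j_1,j_2$. Let $r_i(t)$ equal $e^{2\pi tj_i}$ on $W_i$ and the identity on its symplectic complement. The generators of $r_1,r_2$ are nonnegative with transverse kernels, so $\gamma=r_2r_1$ lies in $\Omega_2^+$. From $\gamma-I=r_2(r_1-r_2^{-1})$ we get
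$$M(t)M(0)^{-1}=r_2(t)\big(e^{\pi tj_1}\oplus e^{-\pi tj_2}\big),$$
where the sum refers to $W_1\oplus W_2$. Moving the symplectic complement of $W_2$ to $W_1$ through complements of $W_2$ deforms this path to $e^{\pi t(j_1\oplus j_2)}$. The class of the last path depends only on the orientation defined by $j_1\oplus j_2$. It changes with that orientation, since reversing $j_2$ multiplies the path by the generator of $\pi_1({\rm GL}^+(4,\R))$.

Take $W_1=\R^2\times0$ and $W_2=\{(Gv,v):v\in\R^2\}$, for a real $2\times2$ matrix $G$. The symplectic form on $W_2$ is $1+\det G$ times the standard form in $v$. So $G=0$ and any $G$ with $\det G<-1$ give opposite orientations, and hence loops in different components of $\Omega_2^+$.

\end{document}
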